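\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\bs}{\backslash}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Periods detecting Eisenstein series: a short proof]
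{A short proof of the Lu--Xi formula for periods detecting Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Xi showed that the period dual to $T^*(\GL_{2n+m}/\GL_n\times\GL_{n+m})$ extends continuously to functions of uniform moderate growth with regular cuspidal support, and that its value on a cuspidal Eisenstein series is a finite sum of $L$-values. We give a short proof of both statements under the same hypotheses. The extension is written down as a sum of two convergent integrals. The proof uses one unfolding argument and one estimate for zeta integrals, and it does not use the Phragm\'en--Lindel\"of principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Relative Langlands duality and sums of $L$-values}

Ben-Zvi, Sakellaridis and Venkatesh predict the value of the period attached to a hyperspherical variety in terms of a dual variety. If the dual is $T^*\check X$, the prediction \cite[Conjecture 14.2.1]{BZSV} is a sum over the points of $\check X$ fixed by the $L$-parameter, each point contributing the $L$-value of its tangent space.

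Lu and Xi \cite{LX} proved a formula of this shape over number fields for $\check X=\GL_{2n+m}/\GL_n\times\GL_{n+m}$. They had earlier treated $m=1$ and maximal parabolic subgroups by another method \cite{LX0}. Most of the work in \cite{LX} goes into the analytic construction of the period. Our purpose is to show that most of this analysis can be avoided.

\subsection{The main result}

\subsubsection{The period}

Let $F$ be a number field with ad\`ele ring $\A$, and let $\psi$ be a non-trivial character of $F\bs\A$. Write $G_l=\GL_l$, let $N_l$ be its upper unitriangular subgroup, and let $w_l$ be the antidiagonal permutation matrix. The group $\Sp_{2r}$ is defined by the form $J_r=\begin{psmallmatrix}&w_r\\-w_r&\end{psmallmatrix}$.

Fix $n,m\ge1$. Put $G=G_{2n+m}$ and $N=N_{2n+m}$. Let $H=\Sp_{2n}$ sit in the upper left corner of $G$, with its Tamagawa measure, and put $N_H=N\cap H$. The character
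\[
\psi_n(u)=\psi\Big(\sum_{i\ne n}u_{i,i+1}\Big),\qquad u\in N(\A),
\]
is trivial on $N_H(\A)$. Let $U$ be the unipotent radical of the standard parabolic subgroup of type $(2n+1,1^{m-1})$. The period of a Schwartz function $f$ on $[G]=G(F)\bs G(\A)$ is
\[
\cP(f)=\int_{[H]}\int_{[U]}f(uh)\psi_n(u)^{-1}\rd u\rd h .
\]

Let $Q=MN_Q$ be the standard parabolic subgroup with $M=G_n\times G_{n+m}$. We put $\nu(x_1,x_2)=|\det x_2|$ on $M(\A)$. We extend $\nu$ to a function on $G(\A)$, left invariant under $N_Q(\A)$ and right invariant under the standard maximal compact subgroup $K$.

\subsubsection{Fixed points and $L$-values}

Let $P$ be a standard parabolic subgroup of $G$ of type $(n_1,\dots,n_p)$, and let $\pi=\pi_1\boxtimes\dots\boxtimes\pi_p$ be a unitary cuspidal representation of $M_P(\A)$. Let $\pi_{i,0}$ be the twist of $\pi_i$ by a power of $|\det|$ whose central character is trivial on $\mathbb R_{>0}$, and put $\pi_0=\boxtimes_i\pi_{i,0}$. We assume that
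\begin{equation}\label{eq:reg}
\text{if } I\subset\{1,\dots,p\}\text{ and }\sum_{i\in I}n_i=n,\text{ then }\pi_{i,0}\not\simeq\pi_{j,0}\text{ for all }i\in I,\ j\notin I .
\end{equation}
A subset $I$ with $\sum_{i\in I}n_i=n$ gives a permutation $\sigma$, which lists first $I$ and then its complement, each in increasing order. Let $\Fix(\pi)$ be the set of these permutations, and write $I=I_\sigma$.

As in \cite[\S1.2.3]{LX}, this is the unconditional meaning of the set of fixed points, and \eqref{eq:reg} is the meaning of the hypothesis that the parameter of $\pi_0$ has finitely many fixed points. Condition \eqref{eq:reg} implies the same condition for the $\pi_i$, and plainly $\Fix(\pi)=\Fix(\pi_0)$.

Let $\pi_\sigma=\pi_{\sigma(1)}\boxtimes\dots\boxtimes\pi_{\sigma(p)}$, and let $P_\sigma\subset Q$ be the corresponding standard parabolic subgroup. Put
\[
\cL(\pi)=\prod_{i<j}L(1,\pi_i\times\pi_j^\vee),\qquad
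L(s,T_\sigma\check X)=\prod_{i\in I_\sigma,\ j\notin I_\sigma}L(s,\pi_i^\vee\times\pi_j)L(s,\pi_i\times\pi_j^\vee).
\]
A subscript (resp.\ superscript) $\tS$ denotes the product over the places in (resp.\ outside) $\tS$.

\subsubsection{The formula}

Let $\varphi\in\Ind_{P(\A)}^{G(\A)}\pi$, and let $E(\varphi)$ be its Eisenstein series at the parameter $0$. Let $\tS$ be a finite set of places, containing the Archimedean ones, such that $\varphi$ is fixed by $K^\tS$ and $\psi$ is unramified outside $\tS$. Let $W^{M_P}_{\varphi,\tS}$ be the restriction to $G(F_\tS)$ of the Whittaker coefficient of $\varphi$ along $N\cap M_P$. We put
\[
W_\sigma=\Omega^Q_\tS\big(N_{\pi,\tS}(\sigma)W^{M_P}_{\varphi,\tS}\big),\qquad
Z_\tS(s,W_\sigma)=\int_{N_H(F_\tS)\bs H(F_\tS)}W_\sigma(h)\nu(h)^s\rd h .
\]
Here $N_{\pi,\tS}(\sigma)$ is the normalized intertwining operator and $\Omega^Q_\tS$ is the Jacquet integral; both are recalled in \S\ref{ssec:Eis}. The local measures come from gauge forms over $\mathbb Z$ and self-dual measures on the $F_v$. Finally let $\Delta_H^{\tS,*}=\prod_{i=1}^n\zeta_F^\tS(2i)$.

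\begin{theorem}[Lu--Xi]\label{thm:main}
Assume \eqref{eq:reg}.
\begin{enumerate}
\item The series $E(\varphi)$ lies in the domain of the canonical extension $\cP^*$ of $\cP$ given by Theorem~\ref{thm:ext}.
\item We have
\begin{equation}\label{eq:main}
\cP^*(E(\varphi))=(\Delta_H^{\tS,*})^{-1}\cL(\pi)^{-1}\sum_{\sigma\in\Fix(\pi)}L^\tS(1,T_\sigma\check X)\,\cL_\tS(\pi_\sigma)\,Z_\tS(0,W_\sigma).
\end{equation}
If two of the $\pi_i$ are isomorphic, then $\cL(\pi)=\infty$ and the right side means $0$. Otherwise each $Z_\tS(s,W_\sigma)$ converges for $\re s\gg0$ and has a meromorphic continuation that is regular at $s=0$.
\end{enumerate}
\end{theorem}

\subsection{Definition of the period}

Let $\cS([G])\subset\cT([G])$ be the spaces of Schwartz functions and of functions of uniform moderate growth. Let $\cS_\Delta([G])\subset\cT_\Delta([G])$ be the subspaces cut out by the cuspidal data that satisfy \eqref{eq:reg}; see \S\ref{ssec:supp}. For $f\in\cT([G])$ put
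\[
V_f(g)=\int_{[N]}f(ug)\psi_n(u)^{-1}\rd u,\qquad
Z(s,f)=\int_{N_H(\A)\bs H(\A)}V_f(h)\nu(h)^s\rd h .
\]

\begin{theorem}[Lu--Xi]\label{thm:ext}
The restriction of $\cP$ to $\cS_\Delta([G])$ has a unique continuous extension $\cP^*$ to $\cT_\Delta([G])$. For $f\in\cT_\Delta([G])$, the integral $Z(s,f)$ converges absolutely for $\re s\gg0$ and extends to an entire function, and $\cP^*(f)=Z(0,f)$.
\end{theorem}

\subsection{The strategy of the proof}

We keep the outline of \cite{LX}. The period unfolds to $Z(0,f)$, which is a Rankin--Selberg integral of the constant term $f_Q$, and the sum in \eqref{eq:main} comes from the constant term of $E(\varphi)$. Our final computation in \S\ref{ssec:Eis} is essentially theirs.

The difficulty lies in the unfolding and in the continuation of the Rankin--Selberg integral. In \cite{LX} there are three chains of intermediate zeta integrals: symplectic, Rankin--Selberg, and dual Rankin--Selberg. Every member and every boundary term of each chain is estimated, and the third chain needs bounds on the Iwasawa coordinates of lower triangular matrices. The continuation then comes from a Phragm\'en--Lindel\"of principle for families of linear forms. The case $m=1$ is taken from \cite[\S7]{BPCZ}. We make three changes.

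\begin{enumerate}
\item \emph{One induction from the inside out} (\S\ref{sec:unfold}). The symplectic and the Rankin--Selberg unfoldings are the same argument, run in $G$ and in $M$. We induct on the innermost period. Each boundary term then vanishes before any outer integral is taken, and among the zeta integrals only the last needs an estimate.
\item \emph{Roots are exchanged on linear forms} (\S\ref{ssec:exchange}). Integration by parts shows that an exchange of roots turns any continuous equivariant linear form into another one. So the dual chain is never introduced.
\item \emph{A cutoff replaces Phragm\'en--Lindel\"of} (\S\ref{ssec:cut}). Multiplication by a function of $\nu$ preserves cuspidal support on $M$. We may therefore split the period near $\nu=1$ before unfolding. This gives a formula for the extension, for all $m\ge1$ and all regular cuspidal data at once.
\end{enumerate}

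The individual tools are classical. Defining a period by continuous extension, and removing boundary terms by a condition on cuspidal support, are ideas of Beuzart-Plessis, Chaudouard and Zydor \cite{BPCZ}; see \cite{Li} for a recent use of the method of \cite{BPCZ,LX}. The Fourier expansions go back to the theory of Rankin--Selberg integrals \cite{JS,JPSS} and to Jacquet and Rallis \cite{JR}. For the exchange of roots see \cite[\S7.1]{GRS}; Lapid and Mao \cite{LM} treat its local version as a transition between models. Splitting an integral at determinant one is the device of Riemann, Hecke and Tate.

No result proved in \cite{LX} or in \cite[\S7]{BPCZ} is used. We take from the literature the generalities on cuspidal support in \S\ref{ssec:supp}, Offen's vanishing theorem in \S\ref{ssec:vanish}, and the standard formulas in \S\ref{ssec:Eis}. All of these are also inputs to \cite{LX}.

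\subsection{The structure of this article}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:unfold} contains the unfolding, and \S\ref{sec:RS} constructs the extension on $M$. Theorems \ref{thm:ext} and \ref{thm:main} are proved in \S\ref{sec:final}, which ends with the variant $m=0$. We do not revisit the separate comparison with Zydor's truncation in \cite[\S7]{LX}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

In this section $\bG$ is a product of general linear groups, viewed as a group of block diagonal matrices. We write $R$ for right translation and for the action of the Archimedean enveloping algebra, and $f_P$ for the constant term along $P$. Ad\`elic quotients of unipotent groups have volume $1$. The letter $c$ denotes a positive constant that may change from line to line.

For $g\in G_l$ put $g^*=w_l\,{}^tg^{-1}w_l$. The map $\iota(g)=\diag(g^*,g,1_m)$ identifies $G_n$ with $H\cap M$. We fix a Haar measure on $G_n(\A)$, and normalize the Haar measure on $K_H=K\cap H(\A)$ so that
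\begin{equation}\label{eq:Iw}
\int_{N_H(\A)\bs H(\A)}\phi(h)\rd h=\int_{K_H}\int_{N_n(\A)\bs G_n(\A)}\phi(\iota(g)k)\,|\det g|^{n+1}\rd g\rd k .
\end{equation}

\subsection{Spaces of functions}

Put $\|g\|=\prod_v\max_{i,j}(1,|g_{ij}|_v,|(g^{-1})_{ij}|_v)$ and $\|g\|_\bG=\inf_{\gamma\in\bG(F)}\|\gamma g\|$. Let $A\in\mathbb R$, and let $K'\subset\bG(\A_f)$ be a compact open subgroup. We denote by $\cT_A^{K'}([\bG])$ the Fr\'echet space of smooth right $K'$-invariant functions on $[\bG]$ for which all the seminorms $\sup_g\|g\|_\bG^{-A}|R(D)f(g)|$ are finite, $D$ running through the enveloping algebra. Then
\[
\cS([\bG])=\bigcup_{K'}\bigcap_A\cT_A^{K'}([\bG]),\qquad \cT([\bG])=\bigcup_{K',A}\cT_A^{K'}([\bG]),
\]
with the locally convex inductive limit topologies. A linear form on $\cT([\bG])$ is continuous if and only if it is continuous on each $\cT_A^{K'}([\bG])$.

\begin{lemma}\label{lem:height}
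\begin{enumerate}
\item We have $\nu(x)^{-1}\ll\|uxk\|_G^c$ for $u\in N_Q(\A)$, $x\in M(\A)$, $k\in K$.
\item Let $L$ be a diagonal block of a standard parabolic subgroup $P\subset G_l$. Then $\|x\|_L\ll\|ux\|_{G_l}^c$ for $u\in N_P(\A)$, $x\in L(\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_l$ be the standard row vectors. On $\bigwedge^j\A^l$ let $|\cdot|$ be the product of the local maximum norms. If $\xi\neq0$ is rational and $\gamma\in G_l(F)$, then $1\le|\xi\gamma^{-1}|\ll|\xi g|\,\|\gamma g\|^j$. Hence
\[
|\xi g|^{-1}\ll\|g\|_{G_l}^j .
\]
Taking $\xi=e_{n+1}\wedge\dots\wedge e_{2n+m}$ gives (1). For (2), let $b$ be the last index of the block $L$. Take $\xi=\eta\wedge e_{b+1}\wedge\dots\wedge e_l$, with $\eta\ne0$ rational and supported in that block. We get $|\eta x|^{-1}\ll\|ux\|_{G_l}^l$. Also $|\det x|\ll\|ux\|_{G_l}^l$. By reduction theory, $\|x\|_L$ is bounded polynomially in terms of $|\det x|$ and $\sup_\eta|\eta x|^{-1}$.
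\end{proof}

The next lemma is the integration by parts that underlies the usual estimates for Whittaker functions.

\begin{lemma}\label{lem:parts}
Let $y:\mathbb G_a^l\to\bG$ be a homomorphism, and fix $K'$. There is a compact open subgroup $C\subset\A_f^l$ and, for each integer $B\ge1$, an element $D$ of the enveloping algebra, with the following property. Put
\[
\omega(\xi)=\mathbf 1_C(\xi_f)(1+|\xi_\infty|^2)^{-B},\qquad\xi\in\A^l,
\]
where $|\xi_\infty|$ is a Euclidean norm. If $\lambda$ is a continuous linear form on $\cT([\bG])$ such that $\lambda\circ R(y(b))=\psi(\xi\cdot b)\lambda$ for all $b\in\A^l$, then
\[
\lambda(f)=\omega(\xi)\,\lambda(R(D)f)\qquad\text{for all $K'$-invariant }f .
\]
\end{lemma}

\begin{proof}
Let $C$ contain the annihilator of the open subgroup $y^{-1}(K')$ of $\A_f^l$. If $\xi_f\notin C$, both sides vanish. Otherwise take $D=(1-\nabla^2)^B$, where $\nabla^2$ is the image under $y$ of the Laplacian on $F_\infty^l$ that has eigenvalue $-|\xi_\infty|^2$ on $b\mapsto\psi(\xi\cdot b)$.
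\end{proof}

Note that $C$ does not depend on $B$. For $B$ large, $\omega$ is integrable and satisfies the usual bounds for theta series and, when $l=1$, for Tate integrals:
\begin{equation}\label{eq:omega}
\sum_{\xi\in F^l}\omega(\xi g)\ll\|g\|_{G_l}^c,\qquad
\int_{\A^\times}\omega(x)|x|^\rho\rd^\times x<\infty\quad(\rho>1).
\end{equation}
In the second bound, $B$ is large in terms of $\rho$.

\subsection{Cuspidal support}\label{ssec:supp}

A cuspidal datum of $G_l$ is a multiset of cuspidal representations of general linear groups, of total degree $l$, with central characters trivial on $\mathbb R_{>0}$. A datum of $\bG$ consists of one datum for each factor. We write $\sqcup$ for the union of multisets.

Let $\fO_\chi\subset\cS([\bG])$ be the span of the $K$-finite pseudo-Eisenstein series of datum $\chi$ \cite[II.1]{MW95}. The space $L^2([\bG])$ is the orthogonal sum of their closures $L^2_\chi$. For a set $\fX$ of data, put $\cS_\fX=\cS\cap\widehat\bigoplus_{\chi\in\fX}L^2_\chi$. Let $\cT_\fX$ be the orthogonal complement of $\cS_{\fX^c}$ in $\cT$, with the subspace topology.

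We say that $\chi$ \emph{occurs} in $f\in\cT([\bG])$ if $f$ is not orthogonal to $\fO_\chi$. Equivalently, for some representative $(M_P,\tau)$ of $\chi$, some $\phi\in\tau$ and some $g\in\bG(\A)$,
\begin{equation}\label{eq:occur}
\int_{M_P(F)\bs M_P(\A)^1}f_P(xg)\overline{\phi(x)}\rd x\ne0 .
\end{equation}
We use three general facts.
\begin{itemize}
\item[(C1)] If no datum occurs in $f$, then $f=0$ \cite[I.3.4]{MW95}.
\item[(C2)] Every $f\in\cT$ is the sum in $\cT$ of components $f_\chi\in\cT_{\{\chi\}}$ \cite[Theorem 2.9.4.1]{BPCZ}.
\item[(C3)] The space $\cS_\fX$ is dense in $\cT_\fX$ \cite[\S2.9.5]{BPCZ}.
\end{itemize}
The following consequences are known (compare \cite[\S2.5]{LX}); we include the proofs.

\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item A function in $\cT$ (resp.\ $\cS$) lies in $\cT_\fX$ (resp.\ $\cS_\fX$) if and only if every datum occurring in it belongs to $\fX$.
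\item The space $\sum_{\chi\in\fX}\fO_\chi$ is dense in $\cS_\fX$.
\item Write $M_P=L\times L'$, each factor a product of blocks. If $\chi$ occurs in the function $x\mapsto f_P(xg)$ on $[L]$, then for some datum $\chi'$ of $L'$ the datum of $\bG$ defined by $(\chi,\chi')$ occurs in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the ``if'' part for $\cT$ needs proof. No datum other than $\chi$ occurs in $f_\chi$, and by (C2) the datum $\chi$ occurs in $f_\chi$ only if it occurs in $f$. So $f_\chi=0$ for $\chi\notin\fX$ by (C1), and $f\in\cT_\fX$ by (C2).

(2) Let $\lambda$ be a continuous linear form on $\cS$ that kills $\fO_\chi$ for all $\chi\in\fX$. Let $\alpha\in C_c^\infty(\bG(\A))$ be $K$-finite. Then $\lambda\circ R(\alpha)$ kills the same spaces, and it is the inner product with an element of $\cT$. By (1) this element lies in $\cT_{\fX^c}$, so $\lambda\circ R(\alpha)$ kills $\cS_\fX$. As $R(\alpha)f$ can be made to approach any given $f\in\cS$, so does $\lambda$. Now apply the Hahn--Banach theorem.

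(3) Take a non-zero integral \eqref{eq:occur} for $\chi$, and replace $g$ by $x'g$ with $x'\in L'(\A)$. This gives a non-zero element of $\cT([L'])$, to which we apply (C1).
\end{proof}

A datum $(\chi_1,\chi_2)$ of $M$ is \emph{$\Delta$-regular} if $\chi_1$ and $\chi_2$ have no member in common. A datum $\chi$ of $G$ is \emph{$\Delta$-regular} if every datum $(\chi_1,\chi_2)$ of $M$ with $\chi_1\sqcup\chi_2=\chi$ is so. This is condition \eqref{eq:reg}. The $\Delta$-regular data define the spaces $\cS_\Delta$ and $\cT_\Delta$ on $[G]$ and on $[M]$.

These spaces are stable under right translation. By Lemma~\ref{lem:supp}, the map $f\mapsto f_Q|_{[M]}$ sends $\cT_\Delta([G])$ to $\cT_\Delta([M])$. On $M$, the function $\nu(xg)$ is independent of $x$ in \eqref{eq:occur}. Hence $\cS_\Delta([M])$ and $\cT_\Delta([M])$ are stable under multiplication by $\nu^s$, and by any smooth function of $\nu$ that is constant near $0$ and near $\infty$.

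\subsection{Two vanishing results}\label{ssec:vanish}

\begin{lemma}\label{lem:vanish}
Let $r\ge1$.
\begin{enumerate}
\item If no datum of the form $\tau\sqcup\tau$ occurs in $f\in\cS([G_{2r}])$, then $\int_{[\Sp_{2r}]}f(h)\rd h=0$.
\item If no datum of the form $(\tau,\tau)$ occurs in $f\in\cS([G_r\times G_r])$, then $\int_{[G_r]}f(g^*,g)\rd g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both integrals are continuous on the Schwartz space. By Lemma~\ref{lem:supp} we may assume that $f\in\fO_\chi$, with $\chi$ not of the excluded form. For such $f$, assertion (1) is a theorem of Offen \cite[Proposition 6.2, Theorem 6.3]{Offen}; see also \cite[\S7.1]{LO}.

In (2) we may further assume, by continuity, that $f=f_1\otimes f_2$ with $f_i\in\fO_{\chi_i}$ and $\chi_1\ne\chi_2$. Complex conjugation and $g\mapsto g^*$ both replace a datum by its contragredient. So $g\mapsto\overline{f_1(g^*)}$ lies in $L^2_{\chi_1}$ and is orthogonal to $f_2$.
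\end{proof}

\section{Unfolding}\label{sec:unfold}

\subsection{Statement of the result}

For a function $f$ on $[M]$, put $W_f(x)=\int_{[N\cap M]}f(ux)\psi_n(u)^{-1}\rd u$ and
\[
\cP^M(f)=\int_{[G_n]}\int_{[U\cap M]}f(u\iota(g))\psi_n(u)^{-1}\rd u\rd g,\qquad
Z^M(f)=\int_{N_n(\A)\bs G_n(\A)}W_f(\iota(g))\rd g .
\]
These are the Rankin--Selberg period and zeta integral on $M$. They arise from $\cP(f)$ and $Z(0,f)$ by intersecting every group with $M$.

\begin{proposition}\label{prop:unfold}
We have $\cP(f)=Z(0,f)$ for $f\in\cS_\Delta([G])$, and $\cP^M(f)=Z^M(f)$ for $f\in\cS_\Delta([M])$.
\end{proposition}

\subsection{Convergence of zeta integrals}

\begin{lemma}\label{lem:conv}
\begin{enumerate}
\item Fix $A\geq 0$ and $K'$. For every sufficiently large real $s$, the map
\[
f\mapsto\int_{N_n(\A)\bs G_n(\A)}|W_f(\iota(g))|\,|\det g|^s\rd g
\]
is a continuous seminorm on $\cT_A^{K'}([M])$.
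\item The integral $Z^M(f)$ converges absolutely for $f\in\cS([M])$, and $Z(0,f)$ converges absolutely for $f\in\cS([G])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Translations by $K\cap M(\A)$ are equicontinuous once $K'$ is shrunk. By the Iwasawa decomposition it is therefore enough to bound the integral over $t=\diag(t_1,\dots,t_n)$. Use the coordinates $x_i=t_i/t_{i+1}$, with $t_{n+1}=1$. Then $\det t=\prod x_i^i$, and the modulus character is $\prod|x_i|^{i(n-i)}$. Since the id\`ele classes of norm one form a compact group, $\|\iota(t)\|_M\ll\prod(|x_i|^c+|x_i|^{-c})$.

The form $f\mapsto W_f(\iota(t))$ transforms by $b\mapsto\psi(x_ib)$ under the $i$-th simple root subgroup of $G_{n+m}$. Applying Lemma~\ref{lem:parts} for $i=1,\dots,n$, we get
\[
W_f(\iota(t))=\omega(x_1)\cdots\omega(x_n)\,W_{R(D)f}(\iota(t))
\]
for some $D$. So the integral is at most a continuous seminorm of $f$ times
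\[
\prod_{i=1}^n\int_{\A^\times}\omega(x)\,|x|^{is-i(n-i)}\big(|x|^{cA}+|x|^{-cA}\big)\rd^\times x .
\]
By \eqref{eq:omega} this is finite if we take first $s$ and then $B$ large.

(2) For $f\in\cS([M])$, apply (1) to $\nu^{-s}f$ with $A=0$. Let $f\in\cS([G])$ and $s\ge0$. By Lemma~\ref{lem:height}(1), the functions $x\mapsto\nu(x)^{-s}f_Q(xk)$ with $k\in K_H$ form a bounded subset of $\cT_0^{K'}([M])$, for some $K'$ independent of $s$. Now use \eqref{eq:Iw} and (1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:unfold}}

\subsubsection{The subgroups}

For $0\le r\le n$, call $n-r+1,\dots,n+r$ the middle indices. Let $L_r=G_{2r}\supset H_r=\Sp_{2r}$ be placed in the middle rows and columns. Let $Q_r$ be the standard parabolic subgroup of type $(n-r,2r,n+m-r)$, and put
\[
\cU_r=N_{Q_r}\rtimes(N_{n-r}\times N_{n+m-r}).
\]
For $u\in\cU_r$, let $a(u)$ be the middle part of row $n-r$, with $a(u)=0$ if $r=n$. Let $b(u)$ be the middle part of column $n+r+1$. Put
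\[
\beta_r(u)=b(u)-J_r\,{}^ta(u),\qquad Y_r=\ker\beta_r .
\]
Then $\beta_r$ is a homomorphism onto the column vectors of size $2r$, and $\beta_r(huh^{-1})=h\beta_r(u)$ for $h\in H_r$. We have $Y_n=U$ and $Y_0=N$.

Let $r\ge1$. The dual of the image of $\beta_r$ is the space $\Xi$ of row vectors, and $H_r(F)$ acts transitively on $\Xi(F)\setminus\{0\}$. With $e=(0,\dots,0,1)\in\Xi$, we have on $\cU_r(\A)$
\[
\psi_n(u)=\psi^0(u)\,\psi(e\beta_r(u)),\qquad\text{where }\psi^0(u)=\psi\Big(\sum_{|i-n|>r}u_{i,i+1}\Big).
\]
The character $\psi^0$ is trivial on $N_{Q_r}(\A)$ and invariant under $L_r(\A)$. Let $S$ be the stabilizer of $e$ in $H_r$, and put $S'=\cU_{r-1}\cap H_r$. Then
\begin{equation}\label{eq:groups}
S=S'\rtimes H_{r-1},\qquad N\cap H_r=S'\rtimes(N\cap H_{r-1}),\qquad Y_{r-1}=\cU_r\rtimes S' .
\end{equation}
The last equality holds because $\begin{psmallmatrix}1&a&z\\&1_{2r-2}&b\\&&1\end{psmallmatrix}$ is symplectic exactly when $b=J_{r-1}\,{}^ta$.

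All this remains true when every group is intersected with $M$. In that case $L_r$ becomes $G_r\times G_r$ and $H_r$ becomes $\{(g^*,g)\}$. The image of $\beta_r$ and its dual $\Xi$ consist of the vectors whose first $r$ entries vanish, and $S$ becomes the mirabolic subgroup of $G_r$.

For the rest of the proof, $\bG$ is $G$ or $M$, and \emph{every subgroup is replaced by its intersection with $\bG$}. Thus $V_f$ means $W_f$ when $\bG=M$.

\subsubsection{The induction}

For $f\in\cS_\Delta([\bG])$ put
\[
\cP_r(f)=\int_{[H_r]}\int_{[Y_r]}f(uh)\psi_n(u)^{-1}\rd u\rd h,\qquad
Z_r(f)=\int_{(N\cap H_r)(F)\bs H_r(\A)}V_f(h)\rd h ,
\]
with the same Haar measure on $H_r(\A)$ in both. The first integral converges absolutely by Lemma~\ref{lem:height}(2). We claim that
\begin{equation}\label{eq:claim}
\cP_r(f)=Z_r(f)\quad\text{whenever $Z_r(f)$ converges absolutely.}
\end{equation}
For $r=n$, this and Lemma~\ref{lem:conv}(2) give the proposition. For $r=0$ both sides equal $V_f(1)$. Let $r\ge1$, and assume the claim for $r-1$.

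Fourier expansion on $[\cU_r/Y_r]$ writes the inner integral of $\cP_r(f)$ as $\sum_{\xi\in\Xi(F)}f_\xi(h)$, where
\[
f_\xi(h)=\int_{[\cU_r]}f(uh)\psi^0(u)^{-1}\psi(\xi\beta_r(u))^{-1}\rd u .
\]
Apply Lemma~\ref{lem:parts} to the vector group formed by the middle part of column $n+r+1$. Together with Lemma~\ref{lem:height}(2), it gives $|f_\xi(h)|\ll\omega(\xi h)\|h\|_{L_r}^{-A}$ for every $A$. By \eqref{eq:omega}, the sum $\sum_\xi|f_\xi|$ is integrable on $[H_r]$.

The term $\xi=0$ contributes nothing. Indeed,
\[
f_0(h)=\int_{[N_{n-r}\times N_{n+m-r}]}f_{Q_r}(hv)\psi^0(v)^{-1}\rd v ,
\]
and each function $x\mapsto f_{Q_r}(xv)$ is Schwartz on $[L_r]$ by Lemma~\ref{lem:height}(2). Suppose that $\tau\sqcup\tau$ (for $\bG=G$) or $(\tau,\tau)$ (for $\bG=M$) occurs in it. By Lemma~\ref{lem:supp}(3), there are data $\chi_-$ of $G_{n-r}$ and $\chi_+$ of $G_{n+m-r}$ such that the datum $(\chi_-\sqcup\tau,\tau\sqcup\chi_+)$ of $M$, or its image in $G$, occurs in $f$. This contradicts $\Delta$-regularity. Hence $\int_{[H_r]}f_0=0$ by Lemma~\ref{lem:vanish}.

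Since $f_{e\gamma}(h)=f_e(\gamma h)$ for $\gamma\in H_r(F)$, the other terms give the absolutely convergent integral
\begin{equation}\label{eq:onestep}
\cP_r(f)=\int_{S(F)\bs H_r(\A)}f_e(h)\rd h .
\end{equation}

Let $\delta$ be the character of $\bG(\A)$ equal to $1$ if $\bG=G$ and to $\nu$ if $\bG=M$. Writing $z=uh$ with $u\in S'(\A)$ and $h\in H_{r-1}(\A)$, a left Haar measure on $S(\A)$ is $\mathrm{d}z=\delta(h)^{-1}\rd u\rd h$. As $H_r(\A)$ is unimodular, a Bruhat function for $S(\A)$ provides a positive measure $\mu$ on $H_r(\A)$ such that
\[
\int_{\Gamma\bs H_r(\A)}\phi(h)\rd h=\int\!\!\int_{\Gamma\bs S(\A)}\phi(zx)\rd z\rd\mu(x)
\]
for every subgroup $\Gamma\subset S(F)$ and every integrable $\phi$. Apply this to \eqref{eq:onestep} and to $Z_r(f)$. By \eqref{eq:groups} we obtain
\[
\cP_r(f)=\int\cP_{r-1}\big(\delta^{-1}R(x)f\big)\rd\mu(x),\qquad
Z_r(f)=\int Z_{r-1}\big(\delta^{-1}R(x)f\big)\rd\mu(x).
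\]
The function $\delta^{-1}R(x)f$ lies in $\cS_\Delta([\bG])$. By Fubini's theorem, $Z_{r-1}(\delta^{-1}R(x)f)$ converges absolutely for almost all $x$. So the two integrands agree almost everywhere, and \eqref{eq:claim} follows. \qed

\section{Canonical extension of the Rankin--Selberg period}\label{sec:RS}

\subsection{Statement of the result}

\begin{theorem}\label{thm:RS}
There is a continuous linear form $\Lambda$ on $\cT([M])$ with the following properties.
\begin{enumerate}
\item If $f\in\cS_\Delta([M])$, then $\Lambda(f)=\cP^M(f)$.
\item If $f\in\cT_\Delta([M])$ and $Z^M(f)$ converges absolutely, then $\Lambda(f)=Z^M(f)$.
\end{enumerate}
\end{theorem}

The form $\Lambda$ is given by formula \eqref{eq:Lambda} below.

\subsection{Exchange of roots}\label{ssec:exchange}

For $1\le j\le m$, let $U_j\subset G_{n+m}\subset M$ be the group of matrices
\[
u=\begin{pmatrix}1_n&Y\\X&v\end{pmatrix},\qquad v\in N_m,
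\]
in which rows $j,\dots,m$ of $X$ and columns $1,\dots,j$ of $Y$ vanish. It carries the character $\psi(u)=\psi(\sum_iv_{i,i+1})$. Both the group and the character are normalized by $\iota(G_n)$, and $U_1=U\cap M$. We call a linear form $\lambda$ \emph{$U_j$-equivariant} if $\lambda\circ R(u)=\psi(u)\lambda$ for all $u\in U_j(\A)$.

For $f\in\cS([M])$ put
\[
f_j(x)=\int_{[U_j]}f(ux)\psi(u)^{-1}\rd u,\qquad\ell_j(f)=\int_{[G_n]}f_j(\iota(g))\rd g .
\]
Thus $\ell_1=\cP^M$. These integrals converge because, for every $A$,
\begin{equation}\label{eq:first}
|f(g^*,x_2)|\ll\|g\|_{G_n}^{-A}\quad\text{uniformly in }x_2\in G_{n+m}(\A).
\end{equation}

Let $j<m$. For a row vector $a\in\A^n$, let $x_j(a)\in U_{j+1}(\A)$ be the matrix with $v=1$ and $Y=0$ for which $X$ has $a$ in row $j$ and zeros elsewhere. For $u\in U_j$, let $b(u)$ be column $j+1$ of $Y$. Then $b$ is a homomorphism with kernel $U'=U_j\cap U_{j+1}$, and it is split by the vector group formed by that column. Moreover $U_{j+1}=U'\rtimes x_j(\mathbb G_a^n)$. Matrix multiplication shows that $x_j(a)$ normalizes $U_j$, and that
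\begin{equation}\label{eq:Heis}
\psi\big(x_j(a)\,u\,x_j(a)^{-1}\big)=\psi(u)\,\psi(a\cdot b(u)),\qquad u\in U_j(\A).
\end{equation}

\begin{lemma}\label{lem:exchange}
For $1\le j<m$ and a linear form $\lambda$, put
\[
(T_j\lambda)(f)=\int_{\A^n}\lambda\big(R(x_j(a))(\nu^{-1}f)\big)\rd a .
\]
\begin{enumerate}
\item If $\lambda$ is continuous on $\cT([M])$ and $U_j$-equivariant, then the integral converges absolutely, and $T_j\lambda$ is continuous on $\cT([M])$ and $U_{j+1}$-equivariant.
\item We have $T_j\ell_j=\ell_{j+1}$ on $\cS([M])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\in\cT_A^{K'}([M])$. By \eqref{eq:Heis}, Lemma~\ref{lem:parts} applies to the form $\lambda\circ R(x_j(a))$ with $\xi=a$. It gives
\begin{equation}\label{eq:decay}
\lambda\big(R(x_j(a))f\big)=\omega(a)\,\lambda\big(R(x_j(a))R(D)f\big).
\end{equation}
For $a_f\in C$, the operators $R(x_j(a))$ map $\cT_A^{K'}$ into a fixed space $\cT_A^{K''}$, and each seminorm grows at most polynomially in $a_\infty$. So there are a continuous seminorm $q$ and a constant $c$, both independent of $B$, such that \eqref{eq:decay} is bounded by $\omega(a)(1+|a_\infty|)^c\,q(R(D)f)$. This is integrable for $B$ large. Since multiplication by $\nu^{-1}$ is continuous on $\cT([M])$, convergence and continuity follow. The form $T_j\lambda$ is $U'$-equivariant by \eqref{eq:Heis}, and it is visibly invariant under $x_j(\A^n)$.

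(2) Let $a\in F^n$. By \eqref{eq:Heis} and the left invariance of $f$, the value $f_j(x_j(a)x)$ is the Fourier coefficient of $f$ at $x$ along $U_j$ for the character $\psi(u)\psi(a\cdot b(u))$. Summing over $a\in F^n$ gives the $\psi$-coefficient along $U'$. Integrating this over $x_j(F^n\bs\A^n)$, and using $x_j(a)\iota(g)=\iota(g)x_j(ag)$, we get
\[
f_{j+1}(\iota(g))=\int_{\A^n}f_j\big(x_j(a)\iota(g)\big)\rd a=|\det g|^{-1}\int_{\A^n}f_j\big(\iota(g)x_j(a)\big)\rd a .
\]
Apply \eqref{eq:decay} to the form $f\mapsto f_j(\iota(g))$. With \eqref{eq:first}, it bounds the last integrand by a multiple of $\omega(a)\|g\|_{G_n}^{-A}$ for every $A$. We may therefore integrate over $[G_n]$ and exchange the two integrals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RS}}\label{ssec:cut}

Let $w=\diag(1_n,w')$, where $w'\in G_m(F)$ is antidiagonal with entries alternately $1$ and $-1$. Define an automorphism of $M$ by
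\[
\theta(x_1,x_2)=({}^tx_1^{-1},\,w\,{}^tx_2^{-1}w^{-1}).
\]
It maps $U_m$ onto $U_1$ and respects their characters. It sends $\iota(g)$ to $\iota({}^tg^{-1})$, and $\nu\circ\theta=\nu^{-1}$. A change of variables gives
\begin{equation}\label{eq:theta}
\ell_1(f)=\ell_m(f\circ\theta),\qquad f\in\cS([M]).
\end{equation}
The map $f\mapsto f\circ\theta$ is continuous on $\cT([M])$. It replaces each datum by its contragredient, so it preserves $\cS_\Delta([M])$.

Choose a smooth function $\kappa:\mathbb R_{>0}\to[0,1]$ that vanishes on $(0,1/2]$ and satisfies $\kappa(t)+\kappa(1/t)=1$. For $\epsilon>0$, let $\kappa_\epsilon$ be the function $\kappa(\nu/\epsilon)$ on $[M]$. For fixed $\epsilon$ we have $\kappa_\epsilon\ll\nu^s$ for every $s\ge0$. By Lemma~\ref{lem:conv}(1), the form $f\mapsto Z^M(\kappa_\epsilon f)$ is therefore continuous on the whole of $\cT([M])$.

The form $\Lambda_1(f)=Z^M(\kappa_1f)$ is $U_1$-equivariant. By Lemma~\ref{lem:exchange}(1), we can define continuous forms $\Lambda_{j+1}=T_j\Lambda_j$ for $1\le j<m$. Put
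\begin{equation}\label{eq:Lambda}
\Lambda(f)=\Lambda_1(f)+\Lambda_m(f\circ\theta).
\end{equation}

On $\cS_\Delta([M])$ we have $\Lambda_j(f)=\ell_j(\kappa_1f)$ for all $j$. For $j=1$ this is Proposition~\ref{prop:unfold}, applied to $\kappa_1f\in\cS_\Delta([M])$. It passes from $j$ to $j+1$ by Lemma~\ref{lem:exchange}(2), because the map $f\mapsto R(x_j(a))(\nu^{-1}f)$ preserves $\cS_\Delta([M])$ and commutes with multiplication by $\kappa_1$. Now $\kappa_1=(1-\kappa_1)\circ\theta$, so \eqref{eq:theta} gives
\[
\Lambda(f)=\ell_1(\kappa_1f)+\ell_1((1-\kappa_1)f)=\cP^M(f),\qquad f\in\cS_\Delta([M]).
\]
This proves (1).

By (1) and Proposition~\ref{prop:unfold}, the continuous forms $f\mapsto\Lambda(\kappa_\epsilon f)$ and $f\mapsto Z^M(\kappa_\epsilon f)$ agree on $\cS_\Delta([M])$. By (C3) they agree on $\cT_\Delta([M])$. The function $1-\kappa_\epsilon$ and each of its derivatives are $O(\epsilon\nu^{-1})$, so $\kappa_\epsilon f\to f$ in $\cT([M])$ as $\epsilon\to0$. Therefore
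\[
\Lambda(f)=\lim_{\epsilon\to0}Z^M(\kappa_\epsilon f),\qquad f\in\cT_\Delta([M]),
\]
and (2) follows by dominated convergence. \qed

\section{Periods detecting $(n,n+m)$-Eisenstein series}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:ext}}

Let $\Phi$ be a function of uniform moderate growth on $N_Q(\A)M(F)\bs G(\A)$, all of whose right translates restrict to elements of $\cT_\Delta([M])$. Define $W_\Phi$ on $G(\A)$ by integration over $[N\cap M]$, as before. Put
\[
Z^Q(s,\Phi)=\int_{N_H(\A)\bs H(\A)}W_\Phi(h)\nu(h)^s\rd h,\qquad
\Phi^\flat(x)=\nu(x)^{n+1}\int_{K_H}\Phi(xk)\rd k .
\]
Then $\Phi^\flat\in\cT_\Delta([M])$. By \eqref{eq:Iw} and Lemma~\ref{lem:conv}(1), the integral $Z^Q(s,\Phi)$ converges absolutely for $\re s\gg0$. In that range Theorem~\ref{thm:RS}(2) gives
\begin{equation}\label{eq:entire}
Z^Q(s,\Phi)=Z^M(\nu^s\Phi^\flat)=\Lambda(\nu^s\Phi^\flat).
\end{equation}
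The right side is entire, because $s\mapsto\nu^s\Phi^\flat$ is locally a holomorphic map into some $\cT_A^{K'}([M])$.

For $f\in\cT_\Delta([G])$ we may take $\Phi=f_Q$, and then $Z(s,f)=Z^Q(s,f_Q)$. So $Z(s,f)$ is entire, and its value at $0$ is
\[
\cP^*(f):=\Lambda\big((f_Q)^\flat\big).
\]
This is continuous in $f$. If $f\in\cS_\Delta([G])$, then by Lemma~\ref{lem:conv}(2) the integrals in \eqref{eq:entire} converge absolutely at $s=0$, and the same equalities hold there. Proposition~\ref{prop:unfold} then gives $\cP^*(f)=\cP(f)$. Uniqueness follows from (C3). \qed

\subsection{Periods of $\Delta$-regular Eisenstein series}\label{ssec:Eis}

\subsubsection{Standard formulas}

We keep the notation of Theorem~\ref{thm:main}. Eisenstein series and intertwining operators are evaluated at the parameter $0$, where they are regular. For sections that are not $K$-finite, see \cite{Lapid}.

\begin{itemize}
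\item[(E1)] The function $L^\tS(s,\pi_i\times\pi_j^\vee)$ is meromorphic. At $s=1$ it has a pole if $\pi_i\simeq\pi_j$, and it is finite and non-zero otherwise. All local factors are finite at $s=1$. See \cite{JS,Shahidi}.

\item[(E2)] The constant term along $Q$ is
\[
E(\varphi)_Q=\sum_{\sigma\in\Fix(\pi)}\Phi_\sigma,\qquad\Phi_\sigma=E^Q(M_\pi(\sigma)\varphi),
\]
where $M_\pi(\sigma)$ is the global intertwining operator and $E^Q$ is the Eisenstein series from $P_\sigma$ to $Q$. No datum other than the inducing one occurs in a cuspidal Eisenstein series. See \cite[II.1.7]{MW95}.

\item[(E3)] We have $M_\pi(\sigma)=a_\sigma\bigotimes_vN_{\pi_v}(\sigma)$, where
\[
a_\sigma=\prod_{i<j,\ i\notin I_\sigma,\ j\in I_\sigma}\frac{L(1,\pi_j\times\pi_i^\vee)}{L(1,\pi_i\times\pi_j^\vee)} .
\]
The normalized operators $N_{\pi_v}(\sigma)$ are regular, and they preserve normalized spherical vectors for $v\notin\tS$ \cite{MW89}. We have rewritten the normalizing factor by means of the functional equation. The operator $N_{\pi,\tS}(\sigma)$ is the product over $v\in\tS$, transported to Whittaker models.

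\item[(E4)] If $\varphi'\in\Ind_{P_\sigma(\A)}^{G(\A)}\pi_\sigma$ is fixed by $K^\tS$, then \cite[\S4]{Shahidi}
\[
W_{E^Q(\varphi')}=b_\sigma\,\Omega_\tS^Q\big(W^{M_{P_\sigma}}_{\varphi',\tS}\big)\otimes\bigotimes_{v\notin\tS}W_v^\circ,\qquad
b_\sigma=\prod L^\tS(1,\pi_i\times\pi_j^\vee)^{-1}.
\]
The last product runs over the pairs $i<j$ that lie both in $I_\sigma$ or both outside it. The function $W_v^\circ$ is left $N_Q(F_v)$-invariant and right $K_v$-invariant. On $M(F_v)$ it equals $\delta_Q^{1/2}(W_{1,v}\otimes W_{2,v})$, where $W_{1,v}$ and $W_{2,v}$ are the spherical Whittaker functions, with value $1$ at the identity, of $\Pi_1=\boxplus_{i\in I_\sigma}\pi_i$ and $\Pi_2=\boxplus_{j\notin I_\sigma}\pi_j$.

The Jacquet integral is defined by holomorphic continuation of
\[
\Omega^Q_\tS(W)(g)=\int_{N'(F_\tS)}W(w_0^{-1}ug)\psi_n(u)^{-1}\rd u .
\]
Here $w_0$ is the permutation matrix that reverses the order of the blocks of $P_\sigma$ in each factor of $M$, and $N'$ is the unipotent radical of the standard parabolic subgroup of $M$ with the reversed blocks.\footnote{The Tits representative used in \cite{LX} differs from $w_0$ by a rational central element of $M_{P_\sigma}$ with entries $\pm1$. This element acts trivially on $\pi_{\sigma,\tS}$, since $\pi_\sigma$ is automorphic and unramified outside $\tS$.}

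\item[(E5)] Let $v\notin\tS$, and give the groups of integral points volume $1$. For $\re z\gg0$ we have \cite{JS,JPSS}
\[
\int_{N_n(F_v)\bs G_n(F_v)}W_{1,v}(g^*)\,W_{2,v}(\diag(g,1_m))\,|\det g|^{z-m/2}\rd g=L(z,\Pi_{1,v}^\vee\times\Pi_{2,v}).
\]
\end{itemize}

\subsubsection{Proof of Theorem \ref{thm:main}}

By (E2) and \eqref{eq:reg} we have $E(\varphi)\in\cT_\Delta([G])$, which is assertion (1). For the same reason, \eqref{eq:entire} applies to each $\Phi_\sigma$. So every $Z^Q(s,\Phi_\sigma)$ is entire, and
\begin{equation}\label{eq:sum}
\cP^*(E(\varphi))=\sum_{\sigma\in\Fix(\pi)}Z^Q(0,\Phi_\sigma).
\end{equation}
By (E3) and (E4),
\[
W_{\Phi_\sigma}=a_\sigma b_\sigma\,W_\sigma\otimes\bigotimes_{v\notin\tS}W_v^\circ .
\]
The factor $a_\sigma$ is finite and non-zero, by \eqref{eq:reg} and (E1).

Suppose that $\pi_i\simeq\pi_j$ for some $i\ne j$. By \eqref{eq:reg}, no $I_\sigma$ separates $i$ from $j$. Then every $b_\sigma$ vanishes, and \eqref{eq:sum} is $0$, as required.

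Now suppose that the $\pi_i$ are pairwise non-isomorphic. Then $a_\sigma=\cL(\pi_\sigma)/\cL(\pi)$, and hence
\begin{equation}\label{eq:ab}
a_\sigma b_\sigma=\cL(\pi)^{-1}\cL_\tS(\pi_\sigma)\,L^\tS(1,\Pi_1\times\Pi_2^\vee)\ne0 .
\end{equation}
For $v\notin\tS$, the group $H(\mathcal O_v)$ has volume $\prod_{i=1}^n\zeta_v(2i)^{-1}$ and $N_H(\mathcal O_v)$ has volume $1$. Also $\delta_Q^{1/2}(\iota(g))=|\det g|^{-n-m/2}$. By the local form of \eqref{eq:Iw}, the factor of $Z^Q(s,\Phi_\sigma)$ at $v$ is the volume of $H(\mathcal O_v)$ times the integral in (E5), with exponent
\[
s+(n+1)-(n+m/2)=(s+1)-m/2 .
\]
So for $\re s\gg0$, where the global integral converges absolutely, $Z_\tS(s,W_\sigma)$ converges and
\begin{equation}\label{eq:Euler}
Z^Q(s,\Phi_\sigma)=(\Delta_H^{\tS,*})^{-1}a_\sigma b_\sigma\,L^\tS(s+1,\Pi_1^\vee\times\Pi_2)\,Z_\tS(s,W_\sigma).
\end{equation}
The left side is entire, and by (E1) the $L$-function is finite and non-zero at $s=0$. Hence $Z_\tS(s,W_\sigma)$ continues meromorphically and is regular at $0$. Put $s=0$ in \eqref{eq:Euler}, insert \eqref{eq:ab}, and sum as in \eqref{eq:sum}. Since
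\[
L^\tS(1,\Pi_1\times\Pi_2^\vee)\,L^\tS(1,\Pi_1^\vee\times\Pi_2)=L^\tS(1,T_\sigma\check X),
\]
we obtain \eqref{eq:main}. \qed

\subsection{The case $m=0$}

Lu and Xi also treat $G=G_{2n}$, with the period
\[
\int_{[H]}f(h)\sum_{\xi\in F^{2n}}\Psi(\xi h)\rd h
\]
for a Schwartz function $\Psi$ on $\A^{2n}$ \cite[\S5]{LX}. For fixed $\Psi$, Theorems \ref{thm:main} and \ref{thm:ext} remain valid once the factor $\Psi(eh)$, resp.\ $\Psi_\tS(eh)$, is inserted in the zeta integrals. Here $\tS$ must be so large that $\Psi$ is the product of $\Psi_\tS$ and the characteristic function of the integral vectors outside $\tS$. Define $\cP^M(f,\Psi')$ and $Z^M(f,\Psi')$ in the same way, for $\Psi'$ a Schwartz function on $\A^n$. The proof changes in four places.
\begin{enumerate}
\item In Lemma~\ref{lem:conv} the $n$-th simple root is absent, and the bound $\omega(x_n)$ is supplied by $\Psi'$. The estimate is uniform for $\Psi'$ in a compact set.
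\item In the step $r=n$ of the unfolding, one takes $f_\xi(h)=f(h)\Psi(\xi h)$, and likewise on $M$.
\item Poisson summation replaces \S\ref{ssec:exchange}. It gives $\cP^M(f,\Psi')=\cP^M(\nu\cdot(f\circ\theta),\widehat{\Psi'})$, so \eqref{eq:Lambda} becomes
\[
\Lambda(f,\Psi')=Z^M(\kappa_1f,\Psi')+Z^M\big(\kappa_1\nu\cdot(f\circ\theta),\widehat{\Psi'}\big).
\]
\item The right side of \eqref{eq:entire} becomes $\int_{K_H}\Lambda\big(\nu^{s+n+1}R(k)\Phi,\,(R(k)\Psi)|_{0\oplus\A^n}\big)\rd k$, and (E5) is used with $m=0$ and the extra factor $\mathbf 1_{\mathcal O_v^n}(eg)$.
\end{enumerate}

\end{document}
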